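\documentclass[10pt]{article}

\usepackage{amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{Global Small Solutions to a Complex Fluid Model at Critical Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove global existence, uniqueness and decay for the incompressible complex fluid model of Lin and Zhang in $\R^d$, $d\ge2$, when the perturbation $(\nabla\psi_0,v_0)$ of an equilibrium is small in the critical space $B^{d/2}_{2,1}\times B^{d/2-1}_{2,1}$. In three dimensions this lowers the known hypothesis $H^2\times H^2$ to $H^\sigma\times H^{\sigma-1}$ for every $\sigma>3/2$, and reaches the Besov endpoint. The equilibrium may be any smooth, uniformly monotone stratification with bounded derivatives, however far from a linear one. For $d=2$ the theorem gives the stability of non-vanishing magnetic shears for the viscous non-resistive MHD system in the plane. We use the level sets of the potential as coordinate surfaces. There a weighted energy estimate closes with $L^2$ in time dissipation alone.
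\end{abstract}

\section{Introduction.}
This paper concerns the Cauchy problem for the complex fluid model
\begin{equation}\label{model}
\left\{
\begin{array}{l}
\partial_t\phi+v\cdot\nabla\phi=0,\quad (t,x)\in\R^+\times\R^d,\\
\partial_tv+v\cdot\nabla v-\Delta v+\nabla p=-\dv[\nabla\phi\otimes\nabla\phi],\\
\dv v=0,\\
(\phi,v)|_{t=0}=(\phi_0,v_0),
\end{array}
\right.
\end{equation}
where $d\geq2$, $\phi$ is a scalar potential, $v$ is the velocity and $p$ is the pressure. We write $x=(x_h,x_d)$, $v=(v_h,v_d)$ and $\nabla=(\nabla_h,\partial_d)$. Every pair $(\Phi(x_d),0)$ is an equilibrium. We consider all profiles such that
\begin{equation}\label{Phi}
\Phi\in C^\infty(\R),\qquad \inf\Phi'>0,\qquad \Phi^{(k)}\in L^\infty(\R)\ \text{ for all }k\ge1 .
\end{equation}
Since $\Phi$ is a diffeomorphism of $\R$, we can define a new unknown $\psi$ by
$$
\phi=\Phi(\zeta),\qquad \zeta=x_d+\psi .
$$
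Set $m=(\Phi')^2$ and $\pi=p+|\nabla\phi|^2$. Then \eqref{model} becomes
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\partial_t\psi+v\cdot\nabla\psi+v_d=0,\\
\partial_tv+v\cdot\nabla v-\Delta v+\nabla\pi=F,\\
\dv v=0,\\
(\psi,v)|_{t=0}=(\psi_0,v_0).
\end{array}
\right.
\end{equation}
Here, with $S=|\nabla\zeta|^2I-\nabla\zeta\otimes\nabla\zeta$, so that $S\nabla\zeta=0$,
\begin{equation}\label{force}
F=\dv[m(\zeta)S]=m(\zeta)\dv S=m(\zeta)(\nabla^2\psi-\Delta\psi\,I)\nabla\zeta .
\end{equation}
The pressure is always understood to be given by $\nabla\pi=\mathbb Q(F-v\cdot\nabla v)$, where $\mathbb Q=\nabla\Delta^{-1}\dv$.

For $d=3$ and $\Phi(x_3)=x_3$, global small solutions were first constructed by F.~Lin and P.~Zhang \cite{LZ14} through anisotropic Littlewood--Paley analysis. F.~Lin and T.~Zhang \cite{LZ15} then found an energy proof that requires only the smallness of $\|\nabla\psi_0\|_{H^2}+\|v_0\|_{H^2}$. Decay estimates for smooth solutions were obtained in \cite{RXZ}. As far as we know, the hypothesis of \cite{LZ15} has not been weakened.

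For $d=2$, the system \eqref{model} is the viscous non-resistive MHD system for the magnetic field $b=(\partial_2\phi,-\partial_1\phi)^\top$, and our equilibria are the shears $b=(\Phi'(x_2),0)^\top$. Near a constant field, global solutions were obtained in \cite{LXZ} under an admissibility condition, and in \cite{RWXZ,Z} with the help of Sobolev norms of negative order. Hu and Lin \cite{HL} used hybrid Besov spaces of critical type, under a hypothesis that couples the magnetic field to the deformation gradient. Ding, Pan and Zhu \cite{DPZ} showed that smallness in $H^2(\R^2)$ is enough. Non-constant shears were treated recently by Cai, Han and Zhao \cite{CHZ} on $\mathbb T\times\R$ and $\mathbb T^2$. They take perturbations of $(b,v)$ in $H^{k+1}\times H^k$, $k\ge3$, subject to conditions on horizontal means, and they also obtain decay rates.

The local theory of non-resistive MHD asks for much less. It reaches the critical Besov regularity $B^{d/2}_{2,1}\times B^{d/2-1}_{2,1}$ for $(b,v)$, see \cite{CMRR,LTY}. Near the zero field, norm inflation occurs in $H^{d/2}\times H^{d/2-1}$ \cite{CNY}, and also in $H^\sigma\times H^{\sigma'}$ when $\sigma>d/2$ and $\sigma'<\sigma-1$ \cite{W}. Our aim is to bring the global theory of \eqref{model} down to this threshold, in every dimension and around every profile \eqref{Phi}. We use the inhomogeneous Besov spaces
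$$
B^\tau=B^\tau_{2,1}(\R^d),\qquad \cB^\tau=B^\tau_{2,r}(\R^d),
$$
so that $\cB^\tau=H^\tau$ when $r=2$.

\begin{thm}\label{main}
Let $d\ge2$, $s=d/2$, and let $\Phi$ satisfy \eqref{Phi}. Suppose that either $(\sigma,r)=(s,1)$, or $s<\sigma<s+1$ and $r=2$. There are positive constants $c_0$ and $C$, depending only on $d$, $\Phi$ and $\sigma$, with the following property. If $(\nabla\psi_0,v_0)\in\cB^\sigma\times\cB^{\sigma-1}$, $\dv v_0=0$ and
\begin{equation}\label{small}
\ve:=\|\nabla\psi_0\|_{B^s}+\|v_0\|_{B^{s-1}}\le c_0,
\end{equation}
then \eqref{sys} has a unique global solution in the class
\begin{equation}\label{class}
\nabla\psi\in C([0,\infty);B^s),\qquad v\in C([0,\infty);B^{s-1})\cap L^1_{loc}([0,\infty);B^{s+1}).
\end{equation}
With $\ve_\sigma=\|\nabla\psi_0\|_{\cB^\sigma}+\|v_0\|_{\cB^{\sigma-1}}$ and $\theta=\nabla_h\psi/(1+\partial_d\psi)$, this solution satisfies
\begin{equation}\label{bound}
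\begin{split}
&\|\nabla\psi\|_{L^\infty(\R^+;\cB^\sigma)}+\|v\|_{L^\infty(\R^+;\cB^{\sigma-1})}+\|\nabla\theta\|_{L^2(\R^+;\cB^{\sigma-1})}\\
&\qquad+\|v\|_{L^\infty((1,\infty);\cB^\sigma)}+\|\nabla v\|_{L^2((1,\infty);\cB^\sigma)}\le C\ve_\sigma
\end{split}
\end{equation}
and
\begin{equation}\label{decay}
\lim_{t\to\infty}\big(\|\nabla\psi(t)\|_{L^\infty}+\|v(t)\|_{L^\infty}\big)=0 .
\end{equation}
If $d\ge3$, then $\theta$ can be replaced by $\nabla_h\psi$ in \eqref{bound}. If $v_0\in\cB^\sigma$, then $(1,\infty)$ can be replaced by $\R^+$ in \eqref{bound}, provided $\|v_0\|_{\cB^\sigma}$ is added to $\ve_\sigma$.
\end{thm}

The choice $d=3$, $\Phi(x_3)=x_3$, $\sigma=2$ gives the estimate (1.7) of \cite{LZ15}, now for data that may be arbitrarily large in $H^2\times H^2$. The pressure bound of that paper follows from the formula for $\nabla\pi$. For $d=2$, condition \eqref{small} holds for data small in $H^\sigma\times H^{\sigma-1}$ with any $\sigma>1$, which improves the hypothesis of \cite{DPZ}. We do not claim a rate in \eqref{decay}.

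\begin{rem}
The space $B^s_{2,1}$ in \eqref{small} cannot be replaced by $B^s_{2,q}$ with $q>1$, in particular not by $H^{d/2}$. Take a real Schwartz function $\varphi$ with spectrum in an annulus and $\nabla\varphi(0)=e_d$. Let $v_0=0$ and $\psi_0=-\frac1n\sum_{j=1}^n2^{-j}\varphi(2^jx)$. Then $\|\nabla\psi_0\|_{B^s_{2,q}}\le Cn^{1/q-1}\to0$, while $\nabla\zeta(0,0)=0$. A critical point of $\zeta$ is carried by the flow. Hence $\|\nabla\psi(t)\|_{L^\infty}\ge1$ as long as the solution exists, and \eqref{decay} fails.
\end{rem}

The main obstacle in \cite{LZ15} is the integral $\iint\partial_3v_3(\partial_3^3\psi)^2\,dxdt$, which has only one dissipated factor. There the transport equation is inserted twice, and the remainder is controlled by a bound for $\nabla\psi$ in $L^4_t(L^\infty)$ that uses the surplus regularity of $H^2$. We have no such surplus, and our proof rests on three points instead.
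\begin{description}
\item[(1)] We take $z=\zeta(t,x)$ as the vertical coordinate. The transport becomes purely horizontal, the force becomes a horizontal divergence, and the profile appears only as a fixed factor $m(z)$.
\item[(2)] The one undamped unknown is $\rho=\log J$, where $J$ is the Jacobian of the change of variables. We estimate $\nabla\rho$ in $L^2(J\,dy)$. The weight removes the analogue of the integral above, and every remaining term has two dissipated factors. This carries out all the insertions of \cite{LZ15} at once.
\item[(3)] The linear part of the force is $m(z)W$, where $W$ is exactly divergence free. Testing with $W$ eliminates the pressure, and no derivative of $m$ enters the resulting $L^2$ estimate. This is why the variation of $\Phi'$ need not be small.
\end{description}

The coordinates in (1) are the classical isopycnal coordinates. Bianchini, Crin-Barat, Shou and Wang \cite{BCSW} recently used them to reach critical regularity for the porous media equation in $\R^2$, and theirs is the closest method that we know. The weighted norm in (2) is familiar from the entropy of Bresch and Desjardins \cite{BD}. The cross term in (3) adapts the one in \cite{LZ15}, and we handle the perturbed divergence constraint as in the Lagrangian approach of Danchin and Mucha \cite{DM}.

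Section \ref{S2} contains the \textit{a priori} estimates and Section \ref{S3} the proof of Theorem \ref{main}. Two technical lemmas are proved in the Appendix.

\textbf{Notation.} The $L^2$ inner product is $(\cdot|\cdot)$. Repeated indices are summed, with $1\le i\le d$ and $1\le a,b\le d-1$. We denote by $\Delta_j$, $j\ge-1$, the inhomogeneous dyadic blocks of \cite[Chapter 2]{BCD}. On a time interval $I$, omitted when it is clear, the Chemin--Lerner norms are
$$
\|f\|_{\tL^\alpha\cB^\tau}=\big\|\big(2^{j\tau}\|\Delta_jf\|_{L^\alpha(I;L^2)}\big)_{j\geq-1}\big\|_{\ell^r}.
$$
They dominate the norms of $L^\alpha(I;\cB^\tau)$ when $\alpha\ge r$. Put $d^*=2d/(d-2)$, with $d^*=\infty$ if $d=2$. Bernstein's inequality gives $B^s\subset L^\infty$, $B^{s-1}\subset L^2\cap L^d$ and $B^1\subset L^{d^*}$. The symbol $\cO(f)$ stands for a function of $f$, possibly matrix-valued, that is real analytic near $0$ and vanishes at $0$. A solution is called \emph{smooth} on $I$ if $\nabla\psi,v\in C^1(I;H^k)$ for all $k$.

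\section{\textit{A priori} estimates}\label{S2}
We start with the product and commutator estimates that we need. They are of standard type, cf.\ \cite{BCD}.

\begin{lem}\label{Lprod}
Let $r\in\{1,2\}$ and $\frac1\alpha=\frac1{\alpha_1}+\frac1{\alpha_2}\le 1$. Then
\begin{align}
\|wf\|_{\tL^\alpha\cB^\tau}&\le C\|w\|_{L^{\alpha_1}B^s}\|f\|_{\tL^{\alpha_2}\cB^\tau},&&|\tau|<s,\label{prod}\\
\big\|\big(2^{j\tau}\|[\Delta_j,w]\nabla f\|_{L^\alpha L^2}\big)\big\|_{\ell^r}&\le C\|\nabla w\|_{L^{\alpha_1}B^s}\|f\|_{\tL^{\alpha_2}\cB^\tau},&&-s<\tau<s+1.\label{comm}
\end{align}
For every $\tau\in\R$ there is an integer $k$ such that, for $\mu\in W^{k,\infty}(\R^d)$,
\begin{equation}\label{mult}
\|\mu f\|_{\tL^\alpha\cB^{\tau-1}}+\big\|\big(2^{j\tau}\|[\Delta_j,\mu]f\|_{L^\alpha L^2}\big)\big\|_{\ell^r}\le C\|\mu\|_{W^{k,\infty}}\|f\|_{\tL^\alpha\cB^{\tau-1}}.
\end{equation}
The corresponding estimates at a fixed time also hold.
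\end{lem}

From now on $(\sigma,r)$ is as in Theorem \ref{main}, so that $0\le\sigma-1<s$. Applying \eqref{prod} with $\tau=\sigma-1$ to $wf$ and to $\nabla(wf)$, we find
\begin{equation}\label{tame}
\|wf\|_{\tL^\alpha\cB^\sigma}\le C\big(\|w\|_{L^\infty B^s}\|f\|_{\tL^\alpha\cB^\sigma}+\|f\|_{L^\alpha B^s}\|w\|_{\tL^\infty\cB^\sigma}\big).
\end{equation}
In particular $B^s$ is an algebra, and a power series expansion gives
\begin{equation}\label{analytic}
\|\cO(f)\|_{\tL^\infty\cB^\sigma}\le C\|f\|_{\tL^\infty\cB^\sigma}\quad\text{when }\|f\|_{L^\infty B^s}\text{ is small}.
\end{equation}

\begin{lem}\label{Lcomp}
There is $\delta_0>0$ such that, if $\|\nabla\psi\|_{L^\infty B^s}\le\delta_0$, then $\|\nabla\psi\|_{L^\infty L^\infty}\le\frac12$ and $\Xi(t,x)=(x_h,\zeta(t,x))$ is a diffeomorphism of $\R^d$ for each $t$. Let $\kappa$ be its inverse. For $r\in\{1,2\}$ and $-s<\tau<s+1$, the maps
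$$
f\mapsto f\circ\Xi,\qquad f\mapsto f\circ\kappa,\qquad f\mapsto m(\zeta)f
$$
are bounded on $\tL^\alpha\cB^\tau$, and on $\cB^\tau$ at each time, with norms independent of $\psi$ and of the time interval.
\end{lem}

Lemmas \ref{Lprod} and \ref{Lcomp} are proved in the Appendix. The low frequencies will be controlled by the following energy law.

\begin{lem}\label{Lenergy}
Every smooth solution of \eqref{sys} satisfies
$$
\frac12\frac{d}{dt}\int\big(|v|^2+m(\zeta)|\nabla\psi|^2\big)dx+\|\nabla v\|_{L^2}^2=0 .
$$
\end{lem}
\begin{proof}
The function $m(\zeta)$ is transported, and
\begin{equation}\label{gradpsi}
(\partial_t+v\cdot\nabla)\partial_i\psi=-\partial_iv\cdot\nabla\zeta .
\end{equation}
After an integration by parts, the left side of the claimed identity equals $\big(v\,|\,F+\partial_i[m(\zeta)\partial_i\psi\nabla\zeta]\big)$. By \eqref{force},
$$
F+\partial_i[m(\zeta)\partial_i\psi\nabla\zeta]=\nabla[m(\zeta)\nabla\psi\cdot\nabla\zeta],
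$$
which is orthogonal to $v$.
\end{proof}

In the rest of this section, $(\psi,v)$ is a smooth solution on $I=[t_0,T]$ with $\|\nabla\psi\|_{L^\infty B^s}\le\delta_0$. We pass to the coordinates $y=(x_h,z)=\Xi(t,x)$. Write $\kappa(t,y)=(x_h,z+\eta(t,y))$ and define
$$
u=v\circ\kappa,\quad q=\pi\circ\kappa,\quad J=1+\partial_z\eta,\quad\rho=\log J,\quad g=\nabla_h\eta,\quad U=(\rho,g).
$$
Then $(\nabla\zeta)\circ\kappa=J^{-1}(-g,1)$. Consequently
\begin{equation}\label{dictionary}
U=\cO(\nabla\psi)\circ\kappa,\qquad \nabla\psi=\cO(U)\circ\Xi,\qquad\theta=-g\circ\Xi,\qquad \nabla_hJ=\partial_zg .
\end{equation}
Since $\zeta$ is transported, the operators $\partial_t+v\cdot\nabla_x$ and $\nabla_x$ become
$$
D_t=\partial_t+u_h\cdot\nabla_h,\qquad A\nabla=(\nabla_h-J^{-1}g\,\partial_z,\ J^{-1}\partial_z),\qquad A=I+\cO(U).
$$
For a vector field $V$ and $\tilde V=V\circ\kappa$, we have
\begin{equation}\label{piola}
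J\,(\dv V)\circ\kappa=\dv_h(J\tilde V_h)+\partial_z(\tilde V_d-g\cdot\tilde V_h).
\end{equation}

Applying the material derivative to the function $x_d$ gives $D_t\eta=u_d$, that is, $\partial_t\eta=u_d-u_h\cdot g$. Formula \eqref{piola} with $V=v$ then gives
\begin{equation}\label{mass}
\partial_tJ+\dv_h(Ju_h)=0 .
\end{equation}
When $V$ is a column of $S$, the last term of \eqref{piola} vanishes, because $S\nabla\zeta=0$. Therefore
$$
F_b\circ\kappa=\frac{m(z)}J\,\partial_a\Big(\frac{(1+|g|^2)\delta_{ab}-g_ag_b}{J}\Big),\qquad F_d\circ\kappa=\frac{m(z)}J\,\partial_a\Big(\frac{g_a}J\Big).
$$
Since $\nabla_hJ=\partial_zg$, this reads $F\circ\kappa=m(z)\big(W+\cO(U)\nabla g\big)$, where
$$
W=(-\partial_zg,\ \dv_hg).
$$
Note that $\dv W=0$. We have arrived at the system
\begin{equation}\label{new}
\left\{
\begin{array}{l}
D_t\rho=-\dv_hu_h,\\
D_tg_a=\partial_au_d-\partial_au_h\cdot g,\\
\partial_tu-\Delta u+\nabla q=mW+N,\\
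\dv u=\dv R,
\end{array}
\right.
\end{equation}
in which $m=m(z)$, $R=\big((1-J)u_h,\ g\cdot u_h\big)$ and
$$
N=-u_h\cdot\nabla_hu+((A-I)\nabla)\cdot(A\nabla u)+\dv((A-I)\nabla u)-(A-I)\nabla q+m\,\cO(U)\nabla g .
$$

Define
$$
Y=\|(U,u)\|_{\tL^\infty\cB^\sigma}+\|\nabla u\|_{\tL^2\cB^\sigma}+\|(\nabla g,\partial_tu,\nabla q)\|_{\tL^2\cB^{\sigma-1}},\qquad Y_0=\|(U,u)(t_0)\|_{\cB^\sigma}.
$$
Let $X$ and $X_0$ be the same quantities for the critical pair $(s,1)$. They are all finite, and $X\le CY$. No constant below depends on $I$.

\begin{lem}\label{Lnon}
If $X$ is small enough, then
\begin{gather}
\|(N,\ \partial_tR,\ \nabla\dv R,\ \nabla(u_h\cdot g))\|_{\tL^2\cB^{\sigma-1}}\le CXY,\label{nonlin}\\
\|\nabla_hU\|_{\tL^2\cB^{\sigma-1}}\le CY.\label{hor}
\end{gather}
\end{lem}
\begin{proof}
By \eqref{analytic}, $\|\cO(U)\|_{L^\infty B^s}\le CX$ and $\|\cO(U)\|_{\tL^\infty\cB^\sigma}\le CY$. Thus \eqref{tame} yields
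\begin{equation}\label{Ugradu}
\|\cO(U)\nabla u\|_{\tL^2\cB^\sigma}\le CXY .
\end{equation}
The bound for $N$ follows from \eqref{Ugradu}, \eqref{prod} and \eqref{mult}. Using $\nabla_hJ=\partial_zg$, we compute
$$
\dv R=(1-J)\dv_hu_h+g\cdot\partial_zu_h,
$$
which is covered by \eqref{Ugradu}. The bound for $\nabla(u_h\cdot g)$ follows from the Leibniz rule and \eqref{prod}, with the undifferentiated factor in $L^\infty B^s$. Hence
\begin{equation}\label{etat}
(\partial_tg,\partial_tJ)=\nabla u_d-\nabla(u_h\cdot g)
\end{equation}
has norm at most $CY$ in $\tL^2\cB^{\sigma-1}$. Now $\partial_tR$ is a sum of terms $\cO(U)\partial_tu$ and of products of $u$ with \eqref{etat}, so \eqref{prod} applies once more. Finally, \eqref{hor} follows from $\nabla_h\rho=J^{-1}\partial_zg$.
\end{proof}

The next lemma is the weighted energy estimate. In it, $P$ is either the identity or one of the blocks $\Delta_j$. We write $c_P$ for any family of nonnegative numbers such that
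$$
c_{\rm Id}+\big\|\big(2^{j(\sigma-1)}c_{\Delta_j}\big)\big\|_{\ell^r}\le C .
$$
Since $\sigma>1$ or $(\sigma,r)=(1,1)$, we always have $\|Pf\|_{L^\alpha L^2}\le c_P\|f\|_{\tL^\alpha\cB^{\sigma-1}}$.

\begin{lem}\label{Lweight}
If $X$ is small enough, then
\begin{equation}\label{weight}
\begin{split}
\|\nabla PU\|_{L^\infty L^2}+\|\nabla Pg\|_{L^2L^2}\le{}&C\big(\|\nabla PU(t_0)\|_{L^2}+\|Pu\|_{L^\infty L^2}+\|\nabla Pu\|_{L^2L^2}\big)\\
&+C\|[P,m]W\|_{L^2L^2}+c_PX^{1/2}Y .
\end{split}
\end{equation}
\end{lem}
\begin{proof}
The definitions of $X$ and $Y$, \eqref{hor}, Bernstein's inequality and the identity $\nabla_hJ=\partial_zg$ give
\begin{gather}
\|\nabla PU\|_{L^\infty L^2}+\|P(\nabla g,\nabla_h\rho,\Delta u)\|_{L^2L^2}+\|\nabla Pu\|_{L^2L^{d^*}}\le c_PY,\label{listY}\\
\|J-1\|_{L^\infty L^\infty}+\|\nabla J\|_{L^\infty L^d}+\|\nabla_hJ\|_{L^2L^d}+\|\nabla u\|_{L^2L^\infty}\le CX.\label{listX}
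\end{gather}
For $P={\rm Id}$, the last term of \eqref{listY} is bounded through $B^s\subset B^1\subset L^{d^*}$.

Let $K_Pf=\nabla P(u_h\cdot\nabla_hf)-u_h\cdot\nabla_h\nabla Pf$. Its $i$-th component is
$$
P(\partial_iu_a\,\partial_af)+[P,u_a]\partial_i(\partial_af).
$$
Only horizontal derivatives of $f$, and their gradients, appear here. So \eqref{prod} and \eqref{comm}, with $\tau=\sigma-1$ and $\alpha_1=\alpha_2=2$, together with \eqref{hor}, yield
\begin{equation}\label{KP}
\|K_PU\|_{L^1L^2}\le c_P\|\nabla u\|_{L^2B^s}\|\nabla_hU\|_{\tL^2\cB^{\sigma-1}}\le c_PXY .
\end{equation}

By \eqref{mass}, $\frac12\frac d{dt}\int J|f|^2dy=\int Jf\cdot D_tf\,dy$ for every smooth $f$. The first equation of \eqref{new} therefore gives
$$
\frac12\frac d{dt}\int J|\nabla P\rho|^2=-\int J\,\partial_iP\rho\,\partial_a\partial_iPu_a-\int J\,\nabla P\rho\cdot K_P\rho .
$$
Integrating by parts first in $y_a$ and then in $y_i$, we see that the first term on the right equals
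$$
\int(\partial_aJ\,\partial_iP\rho-\partial_iJ\,\partial_aP\rho)\,\partial_iPu_a-(JP\nabla_h\rho\,|\,\Delta Pu_h).
$$
Because $W_h=-J\nabla_h\rho$, we have
$$
-JP\nabla_h\rho=PW_h+P[(J-1)\nabla_h\rho]-(J-1)P\nabla_h\rho .
$$
We estimate $\nabla Pg$ without a weight. In its equation the linear term contributes $(\nabla Pg_a|\nabla\partial_aPu_d)=(PW_d|\Delta Pu_d)$. Setting $E_P=\int(J|\nabla P\rho|^2+|\nabla Pg|^2)\,dy$, we obtain
\begin{equation}\label{EP}
\frac12\frac d{dt}E_P=(PW|\Delta Pu)+\sum_{n=1}^5I_n,
\end{equation}
where
\begin{align*}
I_1&=\int(\partial_aJ\,\partial_iP\rho-\partial_iJ\,\partial_aP\rho)\,\partial_iPu_a,\\
I_2&=\big(P[(J-1)\nabla_h\rho]-(J-1)P\nabla_h\rho\,\big|\,\Delta Pu_h\big),\\
I_3&=-\int J\,\nabla P\rho\cdot K_P\rho-(\nabla Pg|K_Pg),\\
I_4&=\frac12\int\dv_hu_h\,|\nabla Pg|^2,\qquad I_5=-\big(\nabla Pg_a\,\big|\,\nabla P(\partial_au_h\cdot g)\big).
\end{align*}
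Since $\frac1d+\frac12+\frac1{d^*}=1$, \eqref{listY} and \eqref{listX} imply
\begin{align*}
\|I_1\|_{L^1(I)}&\le C\big(\|\nabla_hJ\|_{L^2L^d}\|\nabla P\rho\|_{L^\infty L^2}+\|\nabla J\|_{L^\infty L^d}\|P\nabla_h\rho\|_{L^2L^2}\big)\|\nabla Pu\|_{L^2L^{d^*}}\\
&\le c_P^2XY^2 .
\end{align*}
The first factor of $I_2$ is at most $c_PXY$ in $L^2L^2$, by \eqref{prod}, \eqref{hor} and \eqref{listX}. For $I_3$ we use \eqref{KP}. For $I_4$ we have
$$
\|I_4\|_{L^1(I)}\le C\|\nabla u\|_{L^2L^\infty}\|\nabla Pg\|_{L^2L^2}\|\nabla Pg\|_{L^\infty L^2}.
$$
The second factor of $I_5$ is at most $c_PXY$ in $L^2L^2$, by \eqref{Ugradu}. Altogether,
\begin{equation}\label{In}
\sum_{n=1}^5\|I_n\|_{L^1(I)}\le c_P^2XY^2 .
\end{equation}

We now substitute $\Delta u=\partial_tu+\nabla q-mW-N$ in \eqref{EP}. The pressure drops out because $\dv W=0$, and we get
\begin{equation}\label{cross}
\begin{split}
\frac d{dt}\Big\{\frac12E_P-(PW|Pu)\Big\}+\int m|PW|^2={}&-(P\partial_tW|Pu)-(PW|[P,m]W)\\
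&-(PW|PN)+\sum_{n=1}^5I_n .
\end{split}
\end{equation}
Since $g=\nabla_h\eta$, we have $\|PW\|_{L^2}=\|\nabla Pg\|_{L^2}$. Next,
$$
(P\partial_tW|Pu)=(P\partial_tg\,|\,\partial_zPu_h-\nabla_hPu_d),
$$
and by \eqref{etat} and \eqref{nonlin} its norm in $L^1(I)$ is at most $C\|\nabla Pu\|_{L^2L^2}^2+c_P^2X^2Y^2$. Also $\|PN\|_{L^2L^2}\le c_PXY$. Integrate \eqref{cross} in time and use \eqref{In}, $\inf m>0$, $J\simeq1$ and Young's inequality. Taking square roots gives \eqref{weight}.
\end{proof}

We can now prove the key estimate.

\begin{lem}\label{Lkey}
There is $\delta_1>0$ such that $X\le\delta_1$ implies $X\le CX_0$ and $Y\le CY_0$.
\end{lem}
\begin{proof}
Lemma \ref{Lenergy} and \eqref{dictionary} give
\begin{equation}\label{low1}
\|(U,u)\|_{L^\infty L^2}+\|\nabla u\|_{L^2L^2}\le CY_0 .
\end{equation}
For $P={\rm Id}$ the commutator in \eqref{weight} vanishes. Hence
\begin{equation}\label{low2}
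\|\nabla g\|_{L^2L^2}\le C(Y_0+X^{1/2}Y).
\end{equation}
Next take $P=\Delta_j$ in \eqref{weight}, multiply by $2^{j(\sigma-1)}$, and take the $\ell^r$ norm. With \eqref{mult} this gives
\begin{align*}
\|\nabla U\|_{\tL^\infty\cB^{\sigma-1}}+\|\nabla g\|_{\tL^2\cB^{\sigma-1}}\le{}&C(Y_0+X^{1/2}Y)\\
&+C\big(\|u\|_{\tL^\infty\cB^{\sigma-1}}+\|\nabla u\|_{\tL^2\cB^{\sigma-1}}+\|\nabla g\|_{\tL^2\cB^{\sigma-2}}\big).
\end{align*}
Each of the last three norms has one derivative fewer than the corresponding norm in $Y$. Splitting into high and low frequencies shows that, for any $\delta>0$,
$$
\|f\|_{\tL^\alpha\cB^{\tau-1}}\le\delta\|f\|_{\tL^\alpha\cB^\tau}+C_\delta\|f\|_{L^\alpha L^2}.
$$
By \eqref{low1} and \eqref{low2} we conclude that
\begin{equation}\label{Ubound}
\|\nabla U\|_{\tL^\infty\cB^{\sigma-1}}+\|\nabla g\|_{\tL^2\cB^{\sigma-1}}\le C\delta Y+C_\delta(Y_0+X^{1/2}Y).
\end{equation}

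It remains to estimate the velocity and the pressure. Applying $\mathbb Q$ to the third equation of \eqref{new} and using the fourth, we find
$$
\nabla q=\mathbb Q(mW+N-\partial_tR)+\nabla\dv R .
$$
Taking the squared $L^2$ norm of the localized momentum equation gives
$$
\frac d{dt}\|\nabla\Delta_ju\|_{L^2}^2+\|\Delta_j\partial_tu\|_{L^2}^2+\|\Delta_j\Delta u\|_{L^2}^2=\|\Delta_j(mW+N-\nabla q)\|_{L^2}^2 .
$$
The operator $\mathbb Q$ is bounded on $L^2$ and commutes with $\Delta_j$. Thus \eqref{mult} and \eqref{nonlin} yield
\begin{equation}\label{stokes}
\|\nabla u\|_{\tL^\infty\cB^{\sigma-1}}+\|(\nabla^2u,\partial_tu,\nabla q)\|_{\tL^2\cB^{\sigma-1}}\le C\big(Y_0+\|\nabla g\|_{\tL^2\cB^{\sigma-1}}+XY\big).
\end{equation}
Combining \eqref{low1}, \eqref{Ubound} and \eqref{stokes}, we obtain
$$
Y\le C\delta Y+C_\delta(Y_0+X^{1/2}Y).
$$
Choose first $\delta$ and then $\delta_1$ small to get $Y\le CY_0$. The case $(\sigma,r)=(s,1)$ is the estimate for $X$.
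\end{proof}

\begin{rem}
We have used neither a bound for $\nabla u$ in $L^1L^\infty$ nor a bound for $g$ in $L^2L^\infty$. The argument of \cite{LZ15} relies on $\nabla_h\psi\in L^2L^\infty$, which the dissipation does not provide when $d=2$. This is why the proof above, unlike that one, also covers the plane.
\end{rem}

\section{Proof of Theorem \ref{main}}\label{S3}
We construct the solution as a limit of smooth ones. For these we use the classical local theory.

\begin{thm}\label{local}
Let $\nabla\psi_0,v_0\in\bigcap_kH^k$ and $\dv v_0=0$. Then \eqref{sys} has a smooth solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then
$$
\|\nabla\psi\|_{L^\infty((0,T^*);L^\infty)}+\|\nabla v\|_{L^1((0,T^*);L^\infty)}=\infty .
$$
\end{thm}
\begin{proof}
Let $k>s+1$ be an integer, and let $C_k$ denote constants that may depend on $\|\nabla\psi\|_{L^\infty}$. By \eqref{force}, a derivative of $F$ of order at most $k-1$ is a sum of terms of the following form: a function bounded by $C_k$, times a nonempty product $\prod_l\partial^{\beta_l}\nabla\psi$ with $|\beta_l|\ge1$ and $\sum_l|\beta_l|\le k$. The Gagliardo--Nirenberg inequalities give $\|F\|_{H^{k-1}}\le C_k\|\nabla\psi\|_{H^k}$. The usual $H^k$ estimates for \eqref{gradpsi} and for the velocity equation then yield
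\begin{equation}\label{Hk}
\frac d{dt}\|(\nabla\psi,v)\|_{H^k}^2+\|\nabla v\|_{H^k}^2\le C_k(1+\|\nabla v\|_{L^\infty})\|(\nabla\psi,v)\|_{H^k}^2 .
\end{equation}
With these bounds, the standard iteration of linear transport and Stokes problems (cf.\ \cite{M} and \cite[Theorem 3.1]{LZ15}) produces a solution in $H^k$, on an interval determined by the $H^k$ norm of the data. Gronwall's inequality in \eqref{Hk} gives the persistence of all Sobolev norms and the continuation criterion.
\end{proof}

Lemma \ref{Lkey} requires the velocity to be small in $B^s$, one derivative more than we assume. The next lemma gains this derivative after a short time. It uses the following estimate for $\partial_tw-\Delta w=f$ on $[0,T]$, where $T\le1$ and $\alpha\in\{1,2\}$:
\begin{equation}\label{heat}
\|w\|_{\tL^\infty\cB^\tau}+\|w\|_{\tL^\alpha\cB^{\tau+2/\alpha}}\le C\big(\|w(0)\|_{\cB^\tau}+\|f\|_{\tL^\alpha\cB^{\tau-2+2/\alpha}}\big).
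\end{equation}
This follows from Duhamel's formula and Young's inequality on each dyadic block.

\begin{lem}\label{Llayer}
There is $T_1\in(0,1]$ such that, for smooth data with $\ve$ small enough, $T^*>T_1$ and
$$
Z(T):=\|\nabla\psi\|_{\tL^\infty([0,T];\cB^\sigma)}+\|v\|_{\tL^\infty([0,T];\cB^{\sigma-1})}+\|v\|_{\tL^1([0,T];\cB^{\sigma+1})}
$$
satisfies $Z(T_1)\le C\ve_\sigma$. The same quantity $Z^c$ for the pair $(s,1)$ satisfies $Z^c(T_1)\le C\ve$. Moreover, there is $t_0\in(0,T_1)$ such that
\begin{equation}\label{t0}
\|(\nabla\psi,v)(t_0)\|_{B^s}\le C\ve,\qquad\|(\nabla\psi,v)(t_0)\|_{\cB^\sigma}\le C\ve_\sigma .
\end{equation}
\end{lem}
\begin{proof}
Let $T<T^*$, $T\le1$, and suppose that $Z^c(T)\le\delta_0$. By \eqref{force}, \eqref{prod} and Lemma \ref{Lcomp},
\begin{equation}\label{Fbound}
\|F\|_{\tL^\infty\cB^{\sigma-1}}\le C\|\nabla\psi\|_{\tL^\infty\cB^\sigma}.
\end{equation}
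Also $\|v\cdot\nabla v\|_{\tL^1\cB^{\sigma-1}}\le C\|\nabla v\|_{L^1B^s}\|v\|_{\tL^\infty\cB^{\sigma-1}}$. By \eqref{heat} with $\alpha=1$, the two velocity terms in $Z$ are at most $C(\ve_\sigma+TZ+Z^cZ)$.

Apply $\Delta_j$ to \eqref{gradpsi} and perform the $L^2$ estimate. Using \eqref{comm} with $\tau=\sigma$ and \eqref{tame} with $\alpha=1$, we obtain
$$
\|\nabla\psi\|_{\tL^\infty\cB^\sigma}\le C\big(\ve_\sigma+\|v\|_{\tL^1\cB^{\sigma+1}}+Z^cZ\big).
$$
Therefore
$$
Z\le C_1\big(\ve_\sigma+(T+Z^c)Z\big),\qquad Z^c\le C_1\big(\ve+(T+Z^c)Z^c\big),
$$
with some $C_1\ge1$. Take $T_1=1/(4C_1)$. Since $Z^c$ is continuous and $Z^c(0)=\ve$, a continuity argument gives $Z^c\le2C_1\ve$, and then $Z\le2C_1\ve_\sigma$, for $T\le T_1$, $T<T^*$. Theorem \ref{local} shows that $T^*>T_1$.

By interpolation, $\|v\|_{L^2([0,T_1];\cB^\sigma)}\le C\ve_\sigma$ and $\|v\|_{L^2([0,T_1];B^s)}\le C\ve$. Chebyshev's inequality provides a time $t_0$ at which both bounds in \eqref{t0} hold.
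\end{proof}

Uniqueness and the convergence of the approximations both come from the next lemma. Its proof is an argument of Yudovich type.

\begin{lem}\label{Lstab}
Let $(\psi^1,v^1)$ and $(\psi^2,v^2)$ solve \eqref{sys} on $[0,T]$. Assume that the norms of $\nabla\psi^l$ in $L^\infty B^s$ and of $v^l$ in $L^\infty B^{s-1}\cap L^1B^{s+1}$ are at most $K$, and that $\psi^1(0)-\psi^2(0)\in H^1$. Put
$$
G(t)=\|(\psi^1-\psi^2)(t)\|_{H^1}^2+\|(v^1-v^2)(t)\|_{L^2}^2 .
$$
There are positive constants $C,\beta,\delta$, depending only on $K$, $T$, $d$ and $\Phi$, such that $G(0)\le\delta$ implies $\sup_{[0,T]}G\le CG(0)^\beta$.
\end{lem}
\begin{proof}
We have $v^l\in L^2B^s\subset L^2(H^1\cap L^\infty)$ and $\nabla\psi^l\in L^\infty(H^1\cap L^\infty)$. Hence $\partial_t\psi^l\in L^2H^1$ and $\partial_tv^l\in L^2H^{-1}$, which justifies the energy estimates below. The differences $\bar\psi=\psi^1-\psi^2$ and $\bar v=v^1-v^2$ satisfy
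$$
\partial_t\bar\psi+v^1\cdot\nabla\bar\psi=-\bar v\cdot\nabla\zeta^2,\qquad
\partial_t\bar v+v^1\cdot\nabla\bar v-\Delta\bar v+\nabla\bar\pi=-\bar v\cdot\nabla v^2+\dv\Sigma .
$$
Here $\Sigma=m(\zeta^1)S^1-m(\zeta^2)S^2$, so that $|\Sigma|\le C(|\bar\psi|+|\nabla\bar\psi|)$. Set $\gamma(t)=1+\|v^1\|_{B^{s+1}}+\|v^2\|_{B^{s+1}}$. Since
$$
\big\||\bar v|\,|\nabla^2\psi^2|\big\|_{L^2}\le\|\bar v\|_{L^{d^*}}\|\nabla^2\psi^2\|_{L^d}\le C\|\bar v\|_{B^1},
$$
the $H^1\times L^2$ estimate reads
$$
\tfrac12G'+\|\nabla\bar v\|_{L^2}^2\le C\gamma G+C\sqrt G\,\|\bar v\|_{B^1}.
$$
Because $s+1\ge2$, we have $\|\bar v\|_{B^1}\le C\sqrt n\,\|\bar v\|_{H^1}+C2^{-n}\gamma$ for every integer $n\geq1$. Thus $G'\le C(n+\gamma)G+C2^{-n}\gamma\sqrt G$, and for $t'\le t$,
$$
\sqrt{G(t)}\le Ce^{Cn(t-t')}\big(\sqrt{G(t')}+2^{-n}\big).
$$
Suppose that $e^{C(t-t')}\le\sqrt2$ and $G(t')\le1$. Choose $2^{-n}\simeq\sqrt{G(t')}$, or let $n\to\infty$ if $G(t')=0$. This gives $G(t)\le CG(t')^{1/2}$. Finitely many such steps cover $[0,T]$.
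\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
Uniqueness follows from Lemma \ref{Lstab}. We prove the other assertions in three steps.

\textit{Step 1: smooth data.} Let $t_0$ be given by Lemma \ref{Llayer}. By \eqref{t0}, \eqref{dictionary}, \eqref{analytic} and Lemma \ref{Lcomp}, we have $X_0\le C\ve$ and $Y_0\le C\ve_\sigma$. Let $T^\sharp$ be the supremum of those $T\in(t_0,T^*)$ for which
$$
\|\nabla\psi\|_{L^\infty B^s}\le\delta_0\quad\text{and}\quad X\le\delta_1\qquad\text{on }[t_0,T].
$$
Both quantities are continuous in $T$, so $T^\sharp>t_0$ if $c_0$ is small. For $T<T^\sharp$, Lemma \ref{Lkey} gives $X\le C\ve$ and $Y\le C\ve_\sigma$. By \eqref{dictionary} and Lemma \ref{Lcomp}, also $\|\nabla\psi\|_{L^\infty B^s}\le C\ve$. For small $c_0$ these bounds are strictly better than the assumed ones, and hence $T^\sharp=T^*$. As $\|\nabla v\|_{L^2((t_0,T^*);L^\infty)}\le C\ve$, Theorem \ref{local} gives $T^*=\infty$.

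We return to the variable $x$ by Lemma \ref{Lcomp}, using \eqref{dictionary} and
$$
\nabla v=(A\nabla u)\circ\Xi,\qquad\nabla\theta=-(A\nabla g)\circ\Xi .
$$
On $[0,t_0]$ we use Lemma \ref{Llayer} and $\theta=\cO(\nabla\psi)$. The result is
\begin{equation}\label{uniform}
\begin{split}
&\|(\nabla\psi,\theta)\|_{\tL^\infty(\R^+;\cB^\sigma)}+\|v\|_{\tL^\infty(\R^+;\cB^{\sigma-1})}+\|\nabla\theta\|_{\tL^2(\R^+;\cB^{\sigma-1})}+\|v\|_{\tL^1((0,1);\cB^{\sigma+1})}\\
&\qquad+\|v\|_{\tL^\infty((1,\infty);\cB^\sigma)}+\|\nabla v\|_{\tL^2((1,\infty);\cB^\sigma)}\le C\ve_\sigma,
\end{split}
\end{equation}
together with the same bound for the pair $(s,1)$, with $\ve$ on the right.

In particular $\|v\|_{L^2((0,1);B^s)}\le C\ve$. So on $(0,1)$, \eqref{heat} with $\alpha=2$, \eqref{Fbound} and \eqref{prod} give
\begin{equation}\label{extra}
\|v\|_{\tL^\infty\cB^\sigma}+\|v\|_{\tL^2\cB^{\sigma+1}}\le C\big(\|v_0\|_{\cB^\sigma}+\ve_\sigma+\ve\|v\|_{\tL^\infty\cB^\sigma}\big),
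\end{equation}
and the last term can be absorbed.

\textit{Step 2: general data.} Let $(\psi^n,v^n)$ be the global smooth solution with data $\chi(2^{-n}D)(\psi_0,v_0)$, where $\chi$ is the symbol of $\Delta_{-1}$. This regularization does not increase any of the norms of the data, and
$$
\|\psi^n(0)-\psi_0\|_{H^1}+\|v^n(0)-v_0\|_{L^2}\to0 .
$$
By \eqref{uniform} and Lemma \ref{Lstab}, $(\psi^n-\psi_0,v^n)$ converges in $C([0,T];H^1\times L^2)$ for every $T$. The gradients $\nabla\psi^n$ are uniformly bounded, so we may pass to the limit in \eqref{sys}, with $F$ in divergence form. Also $\theta^n\to\theta$ in $C([0,T];L^2)$.

Each dyadic block converges in $C([0,T];L^2)$. By Fatou's lemma the limit satisfies \eqref{uniform} for both pairs, and the bound deduced from \eqref{extra} if $v_0\in\cB^\sigma$. The $\tL^\infty$ bounds make the dyadic series converge uniformly in time. This proves \eqref{class}, \eqref{bound} and the last assertion of the theorem.

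Now let $d\ge3$. We have
$$
\nabla\nabla_h\psi=(1+\partial_d\psi)\nabla\theta+\theta\,\nabla\partial_d\psi .
$$
The inequalities of Bernstein and Sobolev give, for every $k$,
$$
\|(I-\Delta_{-1})\theta\|_{B^s}+\|\Delta_{-1}\theta\|_{W^{k,\infty}}\le C_k\|\nabla\theta\|_{B^{s-1}} .
$$
Hence, by \eqref{prod} and \eqref{mult} at a fixed time,
$$
\|\nabla\nabla_h\psi\|_{\cB^{\sigma-1}}\le C\|\nabla\theta\|_{\cB^{\sigma-1}}+C\|\nabla\theta\|_{B^{s-1}}\|\nabla\psi\|_{\cB^\sigma}.
$$
The right side is at most $C\ve_\sigma$ in $L^2(\R^+)$.

\textit{Step 3: decay.} For $t\ge1$, both $v$ and $\nabla\psi$ are bounded in $H^1\cap L^\infty$. By the equations, $\partial_t\theta$ is then bounded in $L^2$ and $\partial_tv$ in $H^{-1}$. For $f\in\{v,\theta\}$ and fixed $j$, the function $t\mapsto\|\nabla\Delta_jf(t)\|_{L^2}$ is therefore Lipschitz and square integrable on $(1,\infty)$. So it tends to zero, and by Bernstein's inequality so does $\|\partial_1\Delta_jf(t)\|_{L^\infty}$.

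We apply the inequality $\|h\|_{L^\infty(\R)}^3\le3\|h\|_{L^2(\R)}^2\|h'\|_{L^\infty(\R)}$ in $x_1$, and Bernstein's inequality in the other variables. This gives
\begin{equation}\label{oned}
\|\Delta_jf\|_{L^\infty}^3\le C_j\|f\|_{L^2}^2\|\partial_1\Delta_jf\|_{L^\infty}.
\end{equation}
By \eqref{uniform}, $\sum_j\sup_{t\ge1}\|\Delta_jf(t)\|_{L^\infty}<\infty$. Dominated convergence shows that $v$ and $\theta$, and hence $\nabla_h\psi$, tend to zero in $L^\infty$.

Finally, $\|\partial_1\Delta_j\partial_d\psi\|_{L^\infty}\le C_j\|\nabla_h\psi\|_{L^\infty}\to0$. Thus \eqref{oned} and dominated convergence apply to $f=\partial_d\psi$ as well, and \eqref{decay} follows.
{\hfill$\square$\medskip}

\section*{Appendix}
It remains to prove Lemmas \ref{Lprod} and \ref{Lcomp}. In both proofs we bound, at each time, the interaction between the blocks $j$ and $k$ by a factor that decays geometrically in $|j-k|$. H\"older's inequality in time and Young's inequality for sequences then give the stated norms.

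\medskip
\noindent\textbf{Proof of Lemma \ref{Lprod}.}
Write $f_k=\Delta_kf$. If $|j-k|\le4$, we use $\|\Delta_j(wf_k)\|_{L^2}\le\|w\|_{L^\infty}\|f_k\|_{L^2}$ and the kernel estimate
$$
\|[\Delta_j,w]h\|_{L^2}\le C2^{-j}\|\nabla w\|_{L^\infty}\|h\|_{L^2}.
$$
If $|j-k|\ge5$, put $n=\max(j,k)$ and $\tilde w_n=\sum_{|l-n|\le2}\Delta_lw$. For every $h$ with the spectral support of $f_k$, we have $\Delta_jh=0$ and
$$
[\Delta_j,w]h=\Delta_j(wh)=\Delta_j(\tilde w_nh).
$$
Bernstein's inequality, applied at the lower of the two frequencies, gives
$$
\|\Delta_j(\tilde w_nh)\|_{L^2}\le C2^{s\min(j,k)}\|\tilde w_n\|_{L^2}\|h\|_{L^2}.
$$
Moreover, $\|\tilde w_n\|_{L^2}$ is bounded both by $C2^{-ns}\|w\|_{B^s}$ and by $C2^{-n(s+1)}\|\nabla w\|_{B^s}$. For all $j$ and $k$ we thus have
\begin{align*}
\|\Delta_j(wf_k)\|_{L^2}&\le C2^{-s|j-k|}\|w\|_{B^s}\|f_k\|_{L^2},\\
\|[\Delta_j,w]\nabla f_k\|_{L^2}&\le C2^{-s|j-k|}2^{k-\max(j,k)}\|\nabla w\|_{B^s}\|f_k\|_{L^2}.
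\end{align*}
After multiplication by $2^{(j-k)\tau}$, the numerical factors decay geometrically in $|j-k|$ for $|\tau|<s$ and for $-s<\tau<s+1$, respectively. This proves \eqref{prod} and \eqref{comm}.

For $\mu$ we use instead $\|\tilde\mu_n\|_{L^\infty}\le C2^{-n(M+1)}\|\mu\|_{W^{M+1,\infty}}$, which gives
$$
\|\Delta_j(\mu f_k)\|_{L^2}+2^j\|[\Delta_j,\mu]f_k\|_{L^2}\le C2^{-M|j-k|}\|\mu\|_{W^{M+1,\infty}}\|f_k\|_{L^2}.
$$
Any integer $M>|\tau-1|$ yields \eqref{mult}.
{\hfill$\square$\medskip}

\noindent\textbf{Proof of Lemma \ref{Lcomp}.}
For small $\delta_0$ we have $\frac12\le\partial_d\zeta\le\frac32$, so $\Xi$ is a $C^1$ diffeomorphism and is bi-Lipschitz. Composition with $\Xi$ or $\kappa$ is bounded on $L^2$ and on $H^1$, and by interpolation on $H^\tau$ for $0\le\tau\le1$.

By \eqref{analytic} and \eqref{prod}, the entries of the Jacobian matrix $D\Xi$ and of its inverse are multipliers of $H^\tau$ for $|\tau|<s$. The identities
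$$
\nabla(f\circ\Xi)=(D\Xi)^\top\,(\nabla f)\circ\Xi,\qquad\nabla(f\circ\kappa)=\big((D\Xi)^{-\top}\nabla f\big)\circ\kappa
$$
show that boundedness on $H^\tau$, $0\le\tau<s$, implies boundedness on $H^{\tau+1}$. This covers the range $0\le\tau<s+1$. The adjoints of the two compositions are
$$
h\mapsto(h/\partial_d\zeta)\circ\kappa\qquad\text{and}\qquad h\mapsto\partial_d\zeta\,(h\circ\Xi).
$$
They are bounded on $H^\tau$ for $0\le\tau<s$, which covers the range $-s<\tau\le0$.

Now fix $\tau\in(-s,s+1)$, and choose $\delta>0$ so that $\tau\pm\delta$ lie in this interval. If $\mathcal T$ is either composition, its bounds on $H^{\tau\pm\delta}$ imply
$$
2^{j\tau}\|\Delta_j\mathcal T\Delta_kf\|_{L^2}\le C2^{-\delta|j-k|}2^{k\tau}\|\Delta_kf\|_{L^2}
$$
uniformly in time. Hence $\mathcal T$ is bounded on $\cB^\tau$ and on $\tL^\alpha\cB^\tau$. The assertion about $m(\zeta)$ follows from \eqref{mult} and the identity $m(\zeta)f=\big(m(z)\,(f\circ\kappa)\big)\circ\Xi$.
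{\hfill$\square$\medskip}

\end{document}
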